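\documentclass[a4paper,11pt]{article}
\usepackage{amssymb,amsmath,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}

\newcommand{\Z}{{\mathbb Z}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\PP}{{\mathbb P}}
\newcommand{\E}{{\mathbb E}}
\newcommand{\e}{{\varepsilon}}

\title{On a problem of Erd\H{o}s, S\'ark\"ozy and S\'os on the gaps in the sumset of a Sidon sequence}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Erd\H os, S\'ark\"ozy and S\'os studied how small the gaps in $A+A$ can be when $A$ is a Sidon sequence. Spencer and Tetali, for infinite sequences, and Ruzsa, for finite sets, obtained the exponent $1/3$.

We construct an infinite Sidon sequence for which the gaps below $x$ are $O(x^{3-2\sqrt2}(\log x)^C)$, where $3-2\sqrt2=0.171\ldots$ Any smaller exponent would improve Ruzsa's exponent $\sqrt2-1$ for the growth of Sidon sequences. Our sequence satisfies $|A\cap[1,x]|\gg x^{\sqrt2-1}(\log x)^{-C}$, which sharpens Ruzsa's theorem.

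For finite Sidon sets we lower the exponent to $1/7$.
\end{abstract}

\section{Introduction}

A sequence $A$ of positive integers is a $B_2[g]$ sequence if no integer can be written in more than $g$ ways as $a+a'$ with $a\le a'$ and $a,a'\in A$. The $B_2[1]$ sequences are the Sidon sequences. We put $A(x)=|A\cap[1,x]|$, and we denote by $G_A(x)$ the largest number of consecutive integers in $[1,x]$ that lie outside the sumset $A+A$.

\smallskip

Every $B_2[g]$ sequence has $A(x)\ll x^{1/2}$, and Erd\H os conjectured that for each $\e>0$ some Sidon sequence has $A(x)\gg x^{1/2-\e}$. Erd\H os and R\'enyi \cite{ER} reached this growth with $B_2[g]$ sequences, $g$ depending on $\e$; see \cite{CKRV} for sums of $h$ terms and for the dependence on $\e$. When $g=1$ the greedy algorithm gives $A(x)\gg x^{1/3}$, and Ajtai, Koml\'os and Szemer\'edi \cite{AKS} gained a factor $(\log x)^{1/3}$. The record is Ruzsa's \cite{R2}:
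\[
A(x)=x^{\sqrt2-1+o(1)}.
\]
Cilleruelo \cite{C} obtained the same growth with an explicit sequence.

\smallskip

Erd\H os, S\'ark\"ozy and S\'os \cite{ESS} considered a stronger requirement, namely that the sums leave no long interval empty. It is stronger because $A+A$ has at most $A(x)^2$ elements in $[1,x]$, so that
\begin{equation}\label{count}
x\ll (A(x)^2+1)(G_A(x)+1).
\end{equation}
They found a Sidon sequence with $G_A(x)\le x^{1/2+o(1)}$, and Spencer and Tetali \cite{ST} found one with $G_A(x)\ll x^{1/3}\log x$. Through (\ref{count}), the exponent $1/3$ for the gaps corresponds to the growth of the greedy sequence. As far as we know it has not been lowered, although denser sequences have been available since 1998. Our main result brings the gaps to the size that corresponds to Ruzsa's exponent.

\begin{theorem}\label{inf}
There are an absolute constant $C$ and an infinite Sidon sequence $A$ such that
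\[
G_A(x)\ll x^{3-2\sqrt2}(\log x)^C.
\]
\end{theorem}

Since $1-(3-2\sqrt2)=2(\sqrt2-1)$, inequality (\ref{count}) shows that the exponent cannot be decreased without improving on \cite{R2}. It also gives the following bound.

\begin{corollary}\label{dense}
There are an absolute constant $C$ and an infinite Sidon sequence $A$ such that $A(x)\gg x^{\sqrt2-1}(\log x)^{-C}$.
\end{corollary}

In the earlier constructions known to us, the $o(1)$ in Ruzsa's exponent stands for a loss of $\exp(O(\sqrt{\log x}))$. We have not been able to increase the exponent $\sqrt2-1$ itself, and Erd\H os's conjecture remains open.

\smallskip

For Sidon sets $A\subset[1,N]$, it was shown in \cite{ESS} that the largest gap of $A+A$ can be $O(N^{1/2})$ and is always $\gg\log|A|$. Ruzsa \cite{R1} reduced the upper bound to $O(N^{1/3})$. Here the finite problem does not escape the difficulties of the infinite one, because $A$ has to be dense at every scale near its two ends. It does allow a smaller exponent.

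\begin{theorem}\label{fin}
There is an absolute constant $C$ such that, for every large $N$, some Sidon set $A\subset[1,N]$ has a sumset that meets every subinterval of $[1,2N]$ of length $N^{1/7}(\log N)^C$.
\end{theorem}

Two obstacles stand between the dense constructions and these theorems. First, those constructions cut a logarithm of a prime into blocks of digits and put guard digits between the blocks. The guard digits stop carries and reveal the sizes of the summands, but they also keep $A+A$ out of long intervals. Pilatte \cite{P} chose guard digits that sums of three terms can fill, and obtained a Sidon basis of order $3$ (see also \cite{N}); we have only two terms at our disposal. Second, the exponent $\sqrt2-1$ is reached by deleting elements. A short interval contains very few sums, and the deletion may destroy all of them.

\smallskip

We deal with the first obstacle by taking logarithms modulo powers of $3$, so that no blocks are needed. The size of an element is recorded in a bounded number of short windows of digits, placed so low that they do not affect the gaps. We deal with the second by deleting first and covering afterwards. The primes are divided into classes, and once the deletion is over each class is translated at random. The windows force the translations to cancel in any equation $a+b=a'+b'$ that we have to consider.

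\smallskip

The use of logarithms of primes, and the balance between unique factorization and deletion that produces $\sqrt2-1$, are due to Ruzsa \cite{R2}. Discrete logarithms were brought into the problem by Cilleruelo \cite{C}, and Sergeev \cite{S} used them modulo a prime power to build finite $B_h$ sets. Covering by random translates is a standard device.

\smallskip

Section 2 states a proposition that contains both theorems and prepares the construction. We prove it, together with Theorem \ref{inf}, in Section 3. Section 4 treats finite sets. No effort is made to optimize the powers of the logarithm.

\section{A construction with $3$-adic logarithms}

The sequence will have about $3^{\alpha(n)}$ elements of size about $3^n$. The following definition lists what we need from $\alpha$.

\begin{definition}
Let $I$ be a finite or infinite interval of positive integers, whose elements we call levels. A function $\alpha:I\to\R$ is a profile if
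\begin{enumerate}
\item[(P1)] $2000\log n\le\alpha(n)\le 3n/7$ for every $n\in I$;
\item[(P2)] $\alpha(n)/n$ is nondecreasing, and $\alpha(n+1)\ge\alpha(n)+2/5$ whenever $n,n+1\in I$;
\item[(P3)] for all levels $m\le n$, either $\alpha(m)+\alpha(n)\le m$ or $2\alpha(m)+\alpha(n)\le n$.
\end{enumerate}
\end{definition}

The two alternatives in (P3) are the cases that will be settled by unique factorization and by deletion, respectively.

\begin{proposition}\label{main}
There is an absolute constant $n_0$ with the following property. If $\alpha$ is a profile on $I$ and $\min I\ge n_0$, then there are disjoint sets $A_1,A_2$ of positive integers such that $A_1\cup A_2$ is a Sidon set and
\[
\operatorname{dist}(y,A_\nu+A_\nu)\le 2n^{1120}\,3^{\,n-2\alpha(n)}
\]
for $\nu=1,2$, every $n\in I$ and every integer $y\in[5\cdot3^n,15\cdot3^n]$.
\end{proposition}

We ask for two sets only because of Section 4. From now on $\alpha$ is a fixed profile, and $n_0$ is taken large enough for the estimates below. None of these requirements on $n_0$ depends on $\alpha$.

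\begin{notation}
For a level $n$ we put
\[
X_n=3^{\alpha(n)}n^{-300},\qquad s_n=\lceil X_nn^{-260}\rceil,\qquad H_n=\lceil 3^n/s_n^2\rceil,\qquad k_n=\lfloor n/8\rfloor .
\]
We denote by $P_n$ the set of primes $p\equiv1\pmod 3$ with $2X_n/3<p\le X_n$.
\end{notation}

By (P1),
\begin{equation}\label{sizes}
4\cdot3^{2\alpha(n)/3}\le s_n\le X_n\le3^{3n/7},\qquad
2\cdot3^{k_n}\le H_n\le\min\Big(3^n,\frac{2\cdot3^n}{s_n^2}\Big).
\end{equation}
In particular $H_n\le2n^{1120}3^{n-2\alpha(n)}$. Since $3^{2/5}>3/2$, condition (P2) gives $X_{n+1}\ge3X_n/2$, so the sets $P_n$ are pairwise disjoint. The prime number theorem for progressions\footnote{The number of primes $p\le X$ with $p\equiv1\pmod3$ is asymptotic to $X/(2\log X)$.} gives $|P_n|\ge X_n/(4n)$.

A \emph{class} of level $n$ is a pair $(n,j)$ with $1\le j\le n^4$. We fix a partition of $P_n$ into parts $P_{n,j}$, one for each class of level $n$, with
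\begin{equation}\label{parts}
|P_{n,j}|\ge X_n/(5n^5).
\end{equation}

\bigskip

Next we explain how an integer records its class. The $i$-th \emph{window} consists of the $10i$ ternary digits in the positions $2^i,\ldots,2^i+10i-1$. We say that the level $n$, and each of its classes, \emph{uses} the window $i$ if
\[
2^{-20}n<2^i\le n/16 .
\]
Each level $n$ uses $16$ windows. They are disjoint and lie below the position $k_n$.

At most $R=2^{5i+100}$ classes use the window $i$. The greedy algorithm gives a Sidon set of $R+1$ integers in $[0,R^3]$ that contains $0$, and $R^3<3^{10i}/5$ for large $i$. So we can give the classes that use the window $i$ distinct labels
\[
0<\mu_i(n,j)<3^{10i}/5
\]
which, together with $0$, form a Sidon set.

\begin{definition}
An integer $a$ carries the signature of the class $(n,j)$ if
\[
\lfloor a/3^{2^i}\rfloor\equiv2\mu_i(n,j)\pmod{3^{10i}}
\]
for every window $i$ used by $n$.
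\end{definition}

This property depends only on $a$ modulo $3^{k_n}$. The proportion of residues that have it is at least
\begin{equation}\label{rho}
3^{-160\log_2n}\ge n^{-254}.
\end{equation}

\begin{lemma}\label{match}
Let $a+b=a'+b'$. Suppose that a class has been assigned to each of the four integers, and that an integer whose class has level $m$ lies in $[3^m,10\cdot3^m)$ and carries the signature of its class. Suppose that $a$ has the largest level, say $n$. Then, after interchanging $a'$ and $b'$ if necessary,
\begin{enumerate}
\item[(i)] $a$ and $a'$ have the same class;
\item[(ii)] $b$ and $b'$ have the same class, or both have level less than $n/3$.
\end{enumerate}
\end{lemma}

\begin{proof}
One of $a',b'$ is at least $3^n/2$, so its level is at least $n-2$. Hence at most two of the four integers have level less than $n/3$.

Consider the $14$ values of $i$ with $2^{-20}n<2^i\le n/64$. Every level in $[n/3,n]$ uses all of these windows. Suppose that an integer of level $m<n/3$ does not use one of them, say $i$, and is not smaller than $3^{2^i}$. Then $m/16<2^i<m+3\le 2m$, which allows at most $5$ values of $i$. As $14>2\cdot5$, we can fix $i$ such that each of the four integers either uses the window $i$ or is smaller than $3^{2^i}$.

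Put $z=2^i$. For each of the four integers $c$, let $\mu(c)$ be its label in the window $i$ if it uses that window, and let $\mu(c)=0$ otherwise. In both cases
\[
c\equiv2\mu(c)3^z+\delta(c)\pmod{3^{z+10i}}\qquad\text{with }0\le\delta(c)<3^z.
\]
Write $\mu=\mu(a)+\mu(b)-\mu(a')-\mu(b')$, and define $\delta$ in the same way. The integer $2\mu3^z+\delta$ is divisible by $3^{z+10i}$, and its absolute value is less than $\frac45\,3^{z+10i}+2\cdot3^z<3^{z+10i}$. So it is zero. Since $|\delta|<2\cdot3^z$, we get $\mu=0$.

The labels and $0$ form a Sidon set, so we may assume that $\mu(a)=\mu(a')$ and $\mu(b)=\mu(b')$. We have $\mu(a)\ne0$, which gives (i). If $\mu(b)\ne0$, then $b$ and $b'$ have the same class. If $\mu(b)=0$, then neither of them uses the window $i$, so both have level less than $n/3$.
\end{proof}

\bigskip

Let $\Z_3$ be the ring of $3$-adic integers, and let $\ell(x)$ be one third of the $3$-adic logarithm of $x\in1+3\Z_3$. Then $\ell$ is an isomorphism from the multiplicative group $1+3\Z_3$ onto $\Z_3$, and
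\begin{equation}\label{log}
\ell(x)\equiv\ell(x')\pmod{3^v}\quad\Longleftrightarrow\quad x\equiv x'\pmod{3^{v+1}} .
\end{equation}

\begin{notation}
Let $u$ be a random unit of $\Z_3$, chosen according to Haar measure. For $p\in P_n$ we define the integer $x_n(p)$ by
\[
x_n(p)\equiv u\,\ell(p)\pmod{3^n},\qquad0\le x_n(p)<3^n .
\]
For $\lambda\in\Z_3$ we write $\|\lambda\|_n$ for the least absolute value of an integer congruent to $\lambda$ modulo $3^n$.
\end{notation}

Any product of two primes of $P_n$ is less than $3^n$. Therefore (\ref{log}) and unique factorization show that, for primes in $P_n$,
\begin{equation}\label{onelevel}
x_n(p_1)+x_n(p_2)=x_n(p_3)+x_n(p_4)\quad\Longrightarrow\quad\{p_1,p_2\}=\{p_3,p_4\}.
\end{equation}
In particular, $x_n$ is injective on $P_n$.

\begin{lemma}\label{unit}
Let $\lambda\in\Z_3$ have valuation $v<n$, and let $H\ge1$. Then
\[
\PP(\|u\lambda\|_n\le H)\le\frac{3H}{3^n}.
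\]
If the residue of $u$ modulo $3^k$ is given, where $k\ge1$, then the conditional probability of the same event is at most $(2H+3^{k+v})/3^n$.
\end{lemma}

\begin{proof}
Modulo $3^n$, the product $u\lambda$ is uniformly distributed on the $2\cdot3^{n-v-1}$ residues of valuation $v$. At most $2H/3^v$ of these are within distance $H$ of $0$. This proves the first bound.

The second is trivial if $k+v\ge n$. Otherwise $u\lambda$ is conditionally uniform on a coset of $3^{k+v}\Z/3^n\Z$. The coset has $3^{n-k-v}$ elements, and at most $1+2H/3^{k+v}$ of them are within distance $H$ of $0$.
\end{proof}

Finally we select the primes that can carry a signature. Fix a class $(n,j)$. Averaging over $r$ modulo $3^{k_n}$ and using (\ref{parts}) and (\ref{rho}), we find a residue $r$ such that $x_n(p)+r$ carries the signature of $(n,j)$ for at least $X_n/(5n^{259})\ge s_n$ primes $p\in P_{n,j}$. Let $r_{n,j}$ be the least nonnegative $r$ for which there are at least $s_n$ such primes, and let $S_{n,j}$ consist of the $s_n$ smallest of them. It will be important that \emph{$r_{n,j}$ and $S_{n,j}$ depend only on $u$ modulo $3^{k_n}$.}

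\section{A probabilistic proof of Theorem \ref{inf}}

We make two random choices in succession, first the unit $u$ and then the translations. The unit has two tasks: few primes should need to be deleted, and the sums within each class should not cluster.

\begin{definition}\label{bad}
A prime $p\in P_n$ is bad if there are a level $m\le n$, a prime $p'\in P_n$ with $p'\ne p$, and distinct primes $q,q'\in P_m$ such that
\begin{equation}\label{cong}
pq\ne p'q',\qquad pq\equiv p'q'\pmod{3^{m+1}},
\end{equation}
and $\|u\,\ell(p/p')\|_n\le3^m$.
\end{definition}

\begin{lemma}\label{fewbad}
The expected number of bad primes in $P_n$ is at most $X_nn^{-300}$.
\end{lemma}

\begin{proof}
Fix $m\le n$. If $\alpha(m)+\alpha(n)\le m$, then $pq$ and $p'q'$ are both less than $3^{m+1}$, and (\ref{cong}) has no solution. By (P3) we may therefore assume that $2\alpha(m)+\alpha(n)\le n$.

In a solution of (\ref{cong}) we have $pq-p'q'=3^{m+1}d$ with $0<|d|\le X_mX_n/3^{m+1}$. Once $q$, $q'$ and $d$ are given, $p$ lies in a single residue class modulo $q'$, and $p$ determines $p'$. This leaves at most $1+X_n/q'\le3X_n/X_m$ pairs $(p,p')$. So the number of solutions is at most
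\[
X_m^2\cdot\frac{2X_mX_n}{3^{m+1}}\cdot\frac{3X_n}{X_m}=\frac{2X_m^2X_n^2}{3^m}.
\]
As $0<|p-p'|<3^n$, the valuation of $\ell(p/p')$ is less than $n$. By Lemma \ref{unit}, the last condition of Definition \ref{bad} has probability at most $3^{m+1-n}$. The contribution of the level $m$ to the expectation is thus at most
\[
\frac{6X_m^2X_n^2}{3^n}=6X_n\,3^{2\alpha(m)+\alpha(n)-n}\,m^{-600}n^{-300}\le6X_nm^{-600}n^{-300}.
\]
Summing over $m\ge2$ gives the lemma.
\end{proof}

\begin{notation}
We denote by $E_{n,j}$ the number of quadruples $(p_1,p_2,p_3,p_4)\in S_{n,j}^4$ with
\[
\Big\|u\,\ell\Big(\frac{p_1p_2}{p_3p_4}\Big)\Big\|_n\le H_n .
\]
\end{notation}

\begin{lemma}\label{energy}
For every class $(n,j)$ we have $\E(E_{n,j})\le7s_n^2$.
\end{lemma}

\begin{proof}
We drop the subscript $n$ from $X$, $s$, $H$ and $k$. Condition on $u$ modulo $3^k$, which fixes $S_{n,j}$. At most $2s^2$ quadruples have $p_1p_2=p_3p_4$.

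For any other quadruple, let $v$ be the valuation of $\ell(p_1p_2/p_3p_4)$. By (\ref{log}), $p_1p_2$ and $p_3p_4$ are distinct integers in $[1,X^2]$ that are congruent modulo $3^{v+1}$. In particular $v<n$. Given $p_1$ and $p_2$, there are at most $X^2/3^{v+1}$ possible values of $p_3p_4$, and each comes from at most two ordered pairs. So at most $X^4/3^v$ quadruples have valuation $v$.

By the second part of Lemma \ref{unit}, the conditional expectation of $E_{n,j}$ is at most
\[
2s^2+s^4\,\frac{2H}{3^n}+\sum_{v<n}\frac{X^4}{3^v}\cdot\frac{3^{k+v}}{3^n}
\le6s^2+nX^43^{k-n},
\]
where we used (\ref{sizes}). Now $X^2\le n^{520}s^2$ and $X^23^{k-n}\le3^{6n/7+n/8-n}=3^{-n/56}$. Hence the last term is at most $s^2$.
\end{proof}

By Markov's inequality and Lemmas \ref{fewbad} and \ref{energy}, each of the events
\[
\text{$P_n$ has more than $s_n/4$ bad primes},\qquad\quad\sum_{j}E_{n,j}>7n^6s_n^2
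\]
has probability at most $n^{-2}$. Since $2\sum_{n\ge n_0}n^{-2}<1$, there is a unit $u$ for which neither event occurs at any level. We fix such a unit for the rest of the section.

We call the class $(n,j)$ \emph{regular} if $E_{n,j}\le14n^2s_n^2$. At least half of the classes of each level are regular. We divide the regular classes of level $n$ into two \emph{groups}, numbered $1$ and $2$, each with at least $n^4/5$ members.

\bigskip

We now define the elements of the sequence by induction on the level. Suppose that this has been done for the levels below $n$, with at most one element for each prime of those levels.

\begin{definition}
A prime $p\in P_n$ is blocked if $x_n(p)-x_n(p')=b'-b$ for some $p'\in P_n$ with $p'\ne p$ and some elements $b,b'$ of levels less than $n/3$.
\end{definition}

If $m<n/3$ is a level, then (P2) gives $X_m\le3^{\alpha(n)/3}$. So at most $3^{\alpha(n)/3}$ elements have level less than $n/3$. By (\ref{onelevel}), a pair $(b,b')$ blocks at most one prime. It follows from (\ref{sizes}) that at most $s_n/4$ primes of $P_n$ are blocked.

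Let $T_{n,j}$ be what remains of $S_{n,j}$ when the bad and the blocked primes are deleted. Then
\[
|T_{n,j}|\ge s_n/2 .
\]
For each regular class $(n,j)$ we shall choose an integer $t_{n,j}$ with
\begin{equation}\label{trans}
3^n\le t_{n,j}<9\cdot3^n,\qquad t_{n,j}\equiv r_{n,j}\pmod{3^{k_n}},
\end{equation}
and the elements of that class will be
\[
a(p)=x_n(p)+t_{n,j},\qquad p\in T_{n,j}.
\]
They lie in $[3^n,10\cdot3^n)$ and carry the signature of $(n,j)$. Classes that are not regular receive no elements. Note that the sets $T_{n,j}$ do not depend on the translations of level $n$.

\begin{lemma}\label{cover}
The translations of level $n$ can be chosen so that the following holds. For each of the two groups and each integer $y\in[5\cdot3^n,15\cdot3^n]$, there are a class $(n,j)$ in that group and primes $p,p'\in T_{n,j}$ with $|y-a(p)-a(p')|<H_n$.
\end{lemma}

\begin{proof}
Again we drop the subscript $n$ from $s$, $H$ and $k$. Fix a regular class $(n,j)$, and cut the nonnegative integers into consecutive intervals of $H$ integers each. Let $U$ be the union of the intervals that contain a sum $x_n(p)+x_n(p')$ with $p,p'\in T_{n,j}$. Since $H\le3^n$, we have $U\subset[0,3^{n+1})$.

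There are at least $s^2/4$ ordered pairs $(p,p')$. Two pairs whose sums fall in the same interval form a quadruple counted by $E_{n,j}$. By the Cauchy--Schwarz inequality, the number of intervals in $U$ is at least
\[
\frac{(s^2/4)^2}{14n^2s^2}=\frac{s^2}{224n^2}.
\]

Choose $t_{n,j}$ uniformly among the $8\cdot3^{n-k}$ integers that satisfy (\ref{trans}), independently for the different classes. For a given $y$, the number $y-2t_{n,j}$ is uniformly distributed on the part of a residue class modulo $2\cdot3^k$ that lies in $(y-18\cdot3^n,\,y-2\cdot3^n]$. This range contains $U$. As $H\ge2\cdot3^k$, each interval of $U$ contains at least $H/(4\cdot3^k)$ members of the residue class. Hence
\[
\PP(y-2t_{n,j}\in U)\ge\frac{s^2}{224n^2}\cdot\frac{H}{4\cdot3^k}\cdot\frac1{8\cdot3^{n-k}}\ge\frac1{7168n^2}.
\]
When this event occurs, $y$ is at distance less than $H$ from a sum of two elements of the class.

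The probability that it fails for all the classes of a given group is at most $\exp(-n^2/35840)$. There are two groups and at most $11\cdot3^n$ values of $y$, and $22\cdot3^n\exp(-n^2/35840)<1$. So some choice of the translations works for all of them.
\end{proof}

We fix translations as in Lemma \ref{cover}, and this completes the inductive step. Let $A_\nu$ be the set of the elements of all levels whose class belongs to the group $\nu$.

\begin{lemma}\label{sidon}
The map $p\mapsto a(p)$ is injective, and $A_1\cup A_2$ is a Sidon set.
\end{lemma}

\begin{proof}
Suppose that $a(p)=a(p')$. Lemma \ref{match}, applied to $a(p)+a(p)=a(p')+a(p')$, shows that $p$ and $p'$ have the same class, of level $n$ say. Then $x_n(p)=x_n(p')$, and so $p=p'$.

Now suppose that
\[
a(p)+a(q)=a(p')+a(q'),
\]
where $p$ has the largest level, $n$. We arrange $p'$ and $q'$ as in Lemma \ref{match}. If $p=p'$ then $q=q'$, and there is nothing to prove. So assume that $p\ne p'$, and hence that $q\ne q'$. As $p$ and $p'$ have the same class, their translations cancel:
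\[
x_n(p)-x_n(p')=a(q')-a(q).
\]
The prime $p$ is not blocked, so $q$ and $q'$ cannot both have level less than $n/3$. By Lemma \ref{match} they have the same class, of level $m\le n$ say. Their translations cancel too:
\[
x_n(p)-x_n(p')=x_m(q')-x_m(q).
\]

The right side has absolute value less than $3^m$, so $\|u\,\ell(p/p')\|_n\le3^m$. Reducing the equation modulo $3^m$ and dividing by the unit $u$, we obtain $\ell(pq)\equiv\ell(p'q')\pmod{3^m}$. By (\ref{log}) this means that $pq\equiv p'q'\pmod{3^{m+1}}$. The prime $p$ is not bad, so $pq=p'q'$. Since $p\ne p'$, we conclude that $p=q'$ and $q=p'$. The two representations are therefore the same.
\end{proof}

Proposition \ref{main} follows from Lemmas \ref{cover} and \ref{sidon} and the bound $H_n\le2n^{1120}3^{n-2\alpha(n)}$.

\begin{proof}[Proof of Theorem \ref{inf}]
Put $\gamma=\sqrt2-1$ and $\alpha(n)=\gamma n$ for all sufficiently large $n$. Conditions (P1) and (P2) hold because $2/5<\gamma<3/7$. If $\gamma m+\gamma n>m$, then $m<\gamma n/(1-\gamma)=n/\sqrt2$, and so
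\[
2\gamma m+\gamma n<\gamma(\sqrt2+1)n=n .
\]
This is (P3). Let $A=A_1\cup A_2$ be given by Proposition \ref{main}. Every large integer $y$ lies in one of the intervals $[5\cdot3^n,15\cdot3^n]$, so its distance to $A+A$ is $\ll y^{1-2\gamma}(\log y)^{1120}$. Since $1-2\gamma=3-2\sqrt2$, the theorem follows.
\end{proof}

Inequality (\ref{count}), applied to this sequence, gives Corollary \ref{dense}.

\section{Finite Sidon sets with small gaps}

In a finite set the same gap, say $3^\theta$, is allowed at every scale. The appropriate profile is then $\alpha(n)=(n-\theta)/2$, and it can be followed up to the level $7\theta$.

\begin{lemma}\label{finprofile}
Let $\theta$ be a large integer. The function $\alpha(n)=(n-\theta)/2$ is a profile on
\[
I=\{n:\ \theta+4000\log(7\theta)\le n\le7\theta\}.
\]
\end{lemma}

\begin{proof}
The lower and upper bounds in (P1) come from the lower and upper ends of $I$, and (P2) is clear. If $\alpha(m)+\alpha(n)>m$, then $m<n-2\theta$. In that case
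\[
2\alpha(m)+\alpha(n)=m+\frac n2-\frac{3\theta}2<\frac{3n-7\theta}2\le n ,
\]
which is (P3).
\end{proof}

\begin{proof}[Proof of Theorem \ref{fin}]
Let $\theta$ be the least integer with $3^{7\theta}\ge N$, so that $3^\theta\le3N^{1/7}$. We apply Proposition \ref{main} to the profile of Lemma \ref{finprofile}, for which $n-2\alpha(n)=\theta$. The intervals $[5\cdot3^n,15\cdot3^n]$ with $n\in I$ cover everything between $3^\theta\theta^{O(1)}$ and $N$. Hence there is a number
\[
H\ll N^{1/7}(\log N)^{O(1)}
\]
such that every real $y\in[0,N]$ is within distance $H$ of $A_1+A_1$ and also of $A_2+A_2$.

We place one of these sets at each end of the interval. Choose $M\in\{N-1,N\}$ not divisible by $3$, and let
\[
A=\{3a:\ a\in A_1,\ a<M/3\}\ \cup\ \{M-3b:\ b\in A_2,\ b<M/3\}\subset[1,N].
\]

First we check that $A$ is a Sidon set. The residue modulo $3$ of a sum of two elements of $A$ determines how many of the summands are of the second kind. If there are none or two, the representation is unique because $A_1$ and $A_2$ are Sidon sets. If
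\[
3a+(M-3b)=3a'+(M-3b')\qquad(a,a'\in A_1,\ b,b'\in A_2),
\]
then $a+b'=a'+b$. Since $A_1\cup A_2$ is a Sidon set and $a\ne b$, we get $a=a'$ and $b=b'$.

It remains to bound the gaps. Given $y\in[0,M]$, take $\sigma_\nu\in A_\nu+A_\nu$ within distance $H$ of $\max(0,y/3-2H)$, for $\nu=1,2$. For large $N$ we have $\sigma_\nu<M/3$, so both summands of $\sigma_\nu$ are less than $M/3$. Therefore $3\sigma_1$ and $2M-3\sigma_2$ belong to $A+A$, and they are within distance $9H$ of $y$ and of $2M-y$, respectively. Thus every point of $[1,2N]$ is within distance $9H+2$ of $A+A$, which proves the theorem.
\end{proof}

\end{document}
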